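\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\def\Gr{{\rm Gr}}
\def\hGr{{\widehat{\rm Gr}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\cL{{\mathcal{L}}}
\def\cR{{\mathcal{R}}}
\def\T{{\mathcal{T}}}
\def\eps{{\varepsilon}}
\def\hZ{{\hat Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the existence of the dual amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $m=2$ and generic $m=4$ amplituhedra have a dual, that is, a nonnegative measure whose Laplace transform is the canonical function. Apart from cyclic polytopes and totally nonnegative Grassmannians, a dual exists only for $k=m=2$, where we construct it as a polyhedral complex. We also prove that the canonical function of the $m=2$ amplituhedron is positive on the interior, for all $k$.
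\end{abstract}
\maketitle

\section{Introduction}
Let $Z$ be a real $n\times(k+m)$ matrix with positive maximal minors. Multiplication by $Z$ sends the totally nonnegative Grassmannian $\Gr(k,n)_{\geq0}$ onto a full-dimensional subset $A_{n,k,m}$ of $\Gr(k,k+m)$, the amplituhedron of Arkani-Hamed and Trnka \cite{AT}. For $m=2$ and $m=4$ it comes with a rational function $\Omega$, its \emph{canonical function}, which for $m=4$ is the tree amplitude of $\mathcal N=4$ super Yang--Mills theory. Lam \cite{Lam} described the faces of $A_{n,k,2}$ and conjectured that they make it a positive geometry in the sense of \cite{ABL}. This was shown for $k=2$ by Ranestad, Sinn, and Telen \cite{RST}, and for all $k$ and generic $Z$ by Koefler, Pavlov, and Sinn \cite{KPS}.

The faces characterize $\Omega$ through its residues. For $k=1$ there is a more direct description: $A_{n,1,m}$ is a polytope, and $\Omega$ is the volume of the dual polytope. Since the work of Hodges \cite{Hod}, it has been hoped that for every $k$ the amplitude is the volume of a \emph{dual amplituhedron}. Arkani-Hamed, Hodges, and Trnka \cite{AHT} conjectured that $\Omega$ is positive inside the amplituhedron, and proposed the dual as the explanation; see also \cite[Sections 7.4 and 9]{ABL}. Following Mazzucchelli and Raman \cite{MR}, we take a dual to be a nonnegative measure whose Laplace transform is $\Omega$ (Definition~\ref{def:dual}).

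In Theorem~\ref{thm:main} we settle the existence of duals for $m=2$, and for $m=4$ with $Z$ generic: \emph{a dual exists if and only if $k=1$, or $n=k+m$, or $k=m=2$}. Thus the physical amplituhedron has a dual only in the two classical cases. In the exceptional case $k=m=2$, where $\Omega$ is the one-loop MHV integrand, we construct the dual explicitly (Theorem~\ref{thm:dual}). It is a three-dimensional polyhedral complex whose cells are indexed by pairs of crossing diagonals of an $n$-gon. The obstruction in the other cases comes from the faces of the amplituhedron. A Laplace transform of degree $-(k+m)$ cannot have a pole of order larger than $k+m$ in a direction that enters the interior of the convex hull, and we find faces where $\Omega$ does.

A dual was expected to have two further consequences: $\Omega$ should be positive, and it should decrease when the amplituhedron is enlarged. For $m=2$ we prove positivity for all $k$ (Theorem~\ref{thm:positive}), and we show that $\Omega$ decreases when a row is added to $Z$. We deduce that the adjoint of $A_{n,k,2}$ is a hyperbolic polynomial with a definite determinantal representation. For $m=4$ we show that adding a row can increase $\Omega$ (Theorem~\ref{thm:inclusion}). This excludes every inclusion-reversing duality with nonnegative volumes, whether or not it is given by a Laplace transform. We do not decide positivity for $m=4$.

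Earlier approaches to the dual include \cite{FLOP} and \cite[Section 7.4.4]{ABL}, which consider integrals over a dual Grassmannian. For $k=m=2$, positivity is known from the chiral pentagon expansion \cite{AHT}, and Herrmann, Langer, Trnka, and Zheng \cite{HLTZ} dualized certain two-dimensional faces. Mazzucchelli and Pratt \cite{MP} introduced the convex hull of the amplituhedron in Pl\"ucker space, proved that it meets the Grassmannian in the amplituhedron when $k=m=2$, and proposed a candidate for the support of a dual. Our complex consists of faces of the polytope dual to their convex hull. The relation between dual volumes and complete monotonicity is developed in \cite{HR,MR}.

Throughout, $m\in\{2,4\}$, $k\geq1$, and $n\geq k+m$. The word \emph{generic} means outside a proper algebraic subset. We put $\tau:=(-1)^{k-1}$ and extend the rows of $Z$ by $Z_{i+n}:=\tau Z_i$. Any $n$ consecutive rows then form a positive matrix.

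\section{The canonical function and its duals}
Let $V=\R^{k+m}$, and let $\hGr\subset\bigwedge^kV$ be the set of nonzero decomposable vectors. We use the same letter for $Y\in\hGr$ and for the corresponding subspace of $V$. For $I=\{i_1<\dots<i_k\}$ put $Z_I=Z_{i_1}\wedge\dots\wedge Z_{i_k}$. We work with the cone over the amplituhedron,
$$
A=A(Z):=\Big\{\sum_I\Delta_I(C)Z_I\Big\}\subset\hGr,
$$
where $C$ ranges over $k\times n$ matrices of rank $k$ whose maximal minors $\Delta_I(C)$ are nonnegative. The matrices with positive maximal minors give a subset $A_{>0}$, which is dense in $A$ and open in $\hGr$. Let $K=K(Z)$ be the convex cone spanned by the $Z_I$; it is the cone over the exterior cyclic polytope of \cite{MP}. Its dual cone $K^*$ consists of the linear functions on $\bigwedge^kV$ that are nonnegative on $A$.

\begin{lemma}\label{lem:harmonic}
A nonzero $\xi\in K^*$ is positive on the interior of $A$ in $\hGr$.
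\end{lemma}
\begin{proof}
In a standard affine chart of the Grassmannian, $\xi$ has degree at most one in each coordinate. It is therefore harmonic, and the minimum principle applies.
\end{proof}

For $v_1,\dots,v_m\in V$, the twistor coordinate $\langle v_1\cdots v_m\rangle:=\det(Y\wedge v_1\wedge\dots\wedge v_m)$ depends only on the images of the $v_i$ in $V/Y$. We write $z_i\in V/Y$ for the image of $Z_i$, and inside brackets we abbreviate $Z_i$ to $i$.

For $v\in V$, let $v^{(m)}:=(v\otimes e_1)\wedge\dots\wedge(v\otimes e_m)$ in the exterior algebra of $V\otimes\R^m$. These elements commute. If $Y=y_1\wedge\dots\wedge y_k$, then $Y^{(m)}:=y_1^{(m)}\cdots y_k^{(m)}$ depends only on $Y$, and $(tY)^{(m)}=t^mY^{(m)}$. Given $a_0,\dots,a_m\in V$, define
\begin{equation}\label{eq:bracket}
c_i:=(-1)^i\langle a_0\cdots\widehat{a_i}\cdots a_m\rangle,\qquad c:=\sum_ic_ia_i,\qquad [a_0,\dots,a_m]:=\frac{c^{(m)}}{c_0c_1\cdots c_m}.
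\end{equation}
We call $[a_0,\dots,a_m]$ an \emph{$R$-invariant}. It is alternating, and it is unchanged by rescaling any $a_i$. By Cramer's rule $c\in Y$, so a product of $k$ $R$-invariants is a multiple of $Y^{(m)}$. When the $a_i$ are rows of $Z$, we index the coefficients $c_i$ by those rows.

\begin{definition}\label{def:Omega}
For $m=2$, let $\A(Z_1,\dots,Z_n):=\prod_{i=2}^{n-1}(1+[1,i,i+1])$. For $m=4$, let $\A=1$ if $n\leq4$, and otherwise let
\begin{equation}\label{eq:BCFW}
\A(Z_1,\dots,Z_n):=\A(Z_1,\dots,Z_{n-1})+\sum_{j=2}^{n-3}B_j\cL_j\cR_j,
\end{equation}
where
$$
B_j=[1,j,j+1,n-1,n],\quad \cL_j=\A(Z_1,\dots,Z_j,U_j),\quad \cR_j=\A(U_j,Z_{j+1},\dots,Z_{n-1},W_j).
$$
Here $U_j=c_jZ_j+c_{j+1}Z_{j+1}$ and $W_j=c_1Z_1+U_j$, in terms of the coefficients of $B_j$. In both cases the \emph{canonical function} $\Omega=\Omega_Z$ is defined by setting $\Omega(Y)\,Y^{(m)}$ equal to the sum of those terms of $\A$ that are products of exactly $k$ $R$-invariants.
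\end{definition}

Thus $\Omega$ is a rational function on $\hGr$, homogeneous of degree $-(k+m)$. Definition~\ref{def:Omega} is the usual sum over the tiles of a BCFW tiling; see \cite{ATT,BH} for $m=2$ and \cite{BaiHe,ELT} for $m=4$. Equation \eqref{eq:BCFW} is the BCFW recursion for the tree amplitude \cite{ABCCT}. It is often written with $c_{n-1}Z_{n-1}+c_nZ_n=c-W_j$ in place of $W_j$. This makes no difference, because anything multiplied by $c^{(4)}$ may be computed in $V/\R c$.

\begin{definition}\label{def:dual}
A \emph{dual} of $A_{n,k,m}(Z)$ is a nonnegative Borel measure $\mu$ on $K^*$ such that
$$
\Omega(Y)=\int e^{-\xi(Y)}\,d\mu(\xi)
$$
at every $Y\in A_{>0}$ where $\Omega$ is regular.
\end{definition}

\begin{remark}
The support condition is automatic, since $\Omega(tY)\to0$ as $t\to\infty$. The measure may be singular, and it may depend on $Z$ in any way. Any formula $\Omega(Y)=\int\xi(Y)^{-k-m}d\nu(\xi)$ with $\nu$ a nonnegative measure on $K^*$, for example on a region of the dual Grassmannian, produces a dual. So does any expression for $\Omega$ as a positive combination of terms $1/(\xi_1\cdots\xi_{k+m})$ with $\xi_i\in K^*$.
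\end{remark}

\begin{theorem}\label{thm:main}
Let $Z$ be positive, and if $m=4$ suppose that $Z$ is generic. Then $A_{n,k,m}(Z)$ has a dual if and only if $k=1$, or $n=k+m$, or $k=m=2$. In all other cases there exist $Y,Y'\in A_{>0}$ such that
$$
\xi(Y)>\xi(Y')\ \text{ for all nonzero }\xi\in K^*,\qquad\text{and yet}\qquad\Omega(Y)>\Omega(Y').
$$
\end{theorem}

Two of the cases are classical \cite{ABL}. For $k=1$, Definition~\ref{def:Omega} is a sum over a triangulation of the cyclic polytope, and it equals the Laplace transform of Lebesgue measure on $K^*$. For $n=k+m$, the function $\Omega$ is a positive constant divided by the product of the $n$ cyclically consecutive minors of $C$, and each of these lies in $K^*$. We treat $k=m=2$ in Section~\ref{sec:dual} and the remaining cases in Sections~\ref{sec:no} and~\ref{sec:poles}.

\section{Positivity for the $m=2$ amplituhedron}\label{sec:m2}
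In this section $m=2$. Put $X_i:=\langle i,i+1\rangle$ for $1\leq i\leq n$; these functions lie in $K^*$. We use two known results.
\begin{itemize}
\item (Gantmakher--Krein; see \cite{Kar}.) For $\zeta\in V^*$, the sequence $\zeta(Z_1),\dots,\zeta(Z_n)$ has at most $k+1$ sign changes. If it has no zero entry and $\zeta$ vanishes on some $Y\in A$, then it has at least $k$ sign changes.
\item (Sign flips; see \cite{ATT,PSBW}.) $A$ is the closure in $\hGr$ of the set where all $X_i>0$ and the sequence $\langle12\rangle,\langle13\rangle,\dots,\langle1n\rangle$ has no zeros and exactly $k$ sign changes.
\end{itemize}

We identify $v^{(2)}$ with the square $v^2$, so that an $R$-invariant is a quadratic form on $Y^*$. By the Cauchy--Binet formula,
$$
\Omega=\det Q,\qquad Q:=\sum_{i=2}^{n-1}[1,i,i+1],
$$
where the determinant is taken in a basis $y_1,\dots,y_k$ with $y_1\wedge\dots\wedge y_k=Y$. This is the familiar fact that the $m=2$ form is a $k$-th power of the form of a polygon \cite{ABL,ATT}.

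\subsection{Areas}
For $w\in Y^*$, let $H_w:=\{\zeta\in V^*\mid\zeta|_Y=w\}$. This is an affine plane, with area element $d\zeta=d\zeta(a)\,d\zeta(b)/|\langle ab\rangle|$ for any $a,b$ with $\langle ab\rangle\neq0$. Define a function on $H_w$ by
$$
\sigma(a,b):=\sgn\big(\langle ab\rangle\,\zeta(a)\,\zeta(b)\big).
$$
It is antisymmetric in $a,b$ and unchanged by rescaling either of them.

Take $a_0,a_1,a_2$ with $c_0c_1c_2\neq0$. The three affine functions $c_i\zeta(a_i)$ on $H_w$ have constant sum $w(c)$, so the set where they have a common sign is a triangle, of area $w(c)^2/(2|c_0c_1c_2|)$. Let $\chi$ be its indicator function multiplied by $\sgn(c_0c_1c_2)$. Then
\begin{equation}\label{eq:triangle}
[a_0,a_1,a_2](w)=2\int_{H_w}\chi\,d\zeta,\qquad
\sigma(a_0,a_1)+\sigma(a_1,a_2)+\sigma(a_2,a_0)=4\chi-\sgn(c_0c_1c_2),
\end{equation}
the second identity holding almost everywhere.

\begin{lemma}\label{lem:triang}
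Let $\T$ be a triangulation of the $n$-gon, with its triangles oriented cyclically, or the collection of triangles $(Z_*,Z_i,Z_{i+1})$, $1\leq i\leq n$, for a generic $Z_*\in V$. Then $Q=\sum_{T\in\T}[T]$. In particular $\Omega$ is invariant under $Z_i\mapsto Z_{i+1}$, and its only possible poles are simple poles along the divisors $X_i=0$.
\end{lemma}
\begin{proof}
Summing \eqref{eq:triangle} over $\T$, the interior edges cancel, and we get
\begin{equation}\label{eq:sum}
4\sum_{T\in\T}\chi_T=\sum_{i=1}^n\sigma(Z_i,Z_{i+1})+\text{constant}.
\end{equation}
The left side has bounded support, so it does not depend on $\T$. Now integrate. For the statement on poles, choose $Z_*$ with all $\langle Z_*,i\rangle$ nonzero at the point in question, and note that each $[T]$ has rank one.
\end{proof}

For generic $\zeta\in V^*$, let $s(\zeta)$ be the number of sign changes of $\zeta(Z_1),\dots,\zeta(Z_{n+1})$. It has the parity of $k+1$, so $s(\zeta)\leq k+1$.

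\begin{theorem}\label{thm:positive}
Let $Z$ be positive and let $Y$ lie in the interior of $A$. Then
\begin{equation}\label{eq:crofton}
Q(w)=\int_{H_w}\big(k+1-s(\zeta)\big)\,d\zeta\qquad\text{for all }w\in Y^*.
\end{equation}
The form $Q$ is positive definite, and $\Omega(Y)>0$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:harmonic} all $X_i>0$, so $\sum_i\sigma(Z_i,Z_{i+1})=n-2s(\zeta)$. A generic $x\in H_0$ has $s(x)\geq k$, and hence $s(x)=k+1$. Thus $s=k+1$ far out in $H_w$ in the direction $x$. This determines the constant in \eqref{eq:sum}, applied to the triangles through $Z_*$, and gives $2\sum_T\chi_T=k+1-s$. Integration gives \eqref{eq:crofton}, whose integrand is nonnegative.

Let $w\neq0$. The lines $L_i=\{\zeta\in H_w\mid\zeta(Z_i)=0\}$ have no common point, and consecutive ones are not parallel. So $L_{i-1}\cap L_i\neq L_i\cap L_{i+1}$ for some $i$. Along $L_i$, in the direction $\langle i,\cdot\,\rangle$, the functions $\zeta(Z_{i-1})$ and $\zeta(Z_{i+1})$ have slopes $-X_{i-1}$ and $X_i$. They therefore have the same sign at a point $\zeta_0\in L_i$ strictly between their zeros. Consider the generic $\zeta\in H_w$ near $\zeta_0$ for which $\zeta(Z_i)$ also has this sign. The rows of $Z$ killed by $\zeta_0$ are linearly independent, so some $\zeta'\in V^*$ near $\zeta_0$ has the same signs as $\zeta$ on all rows except $Z_i$. Then $s(\zeta)=s(\zeta')-2\leq k-1$. This holds on a set of positive area, so $Q(w)>0$.
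\end{proof}

\begin{corollary}\label{cor:inclusion}
Let $n>k+2$ and $Z'=(Z_1,\dots,Z_{n-1})$. Then $\Omega_Z<\Omega_{Z'}$ on the interior of $A(Z')$.
\end{corollary}
\begin{proof}
We have $A(Z')\subset A(Z)$ and $Q_Z=Q_{Z'}+[1,n-1,n]$. The denominator of the last term is $-\langle n-1,\tau Z_1\rangle X_{n-1}X_n<0$, and both $Q_Z$ and $Q_{Z'}$ are positive definite.
\end{proof}

\begin{remark}
Formula \eqref{eq:crofton} is a discrete version of the description of the winding number of a hedgehog in terms of its support lines \cite{MM}. The form $Q$ is a restriction of the matrix that relates momentum and momentum twistor variables, whose total positivity properties were studied by Galashin \cite{Gal}.
\end{remark}

\subsection{The adjoint}
Let $N=\{u\in\R^n\mid\sum_iu_iZ_i=0\}$, and let $G_Y(u):=\sum_{i<j}\langle ij\rangle u_iu_j$. This quadratic form depends linearly on $Y$. For determinantal formulas in the case of polygons, see \cite{BKP}.

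\begin{corollary}\label{cor:adjoint}
In a suitable basis of $N$, independent of $Y$, we have
$$
\Omega(Y)=\frac{\det(-G_Y|_N)}{X_1X_2\cdots X_n},
$$
and $-G_Y|_N$ is positive definite on the interior of $A$. Thus the numerator is a hyperbolic polynomial on $\bigwedge^kV$, with a hyperbolicity cone containing $\inter K$.
\end{corollary}
\begin{proof}
Let $Y\in A$ be generic and let $E=\{u\mid\sum_iu_iz_i=0\}$, so that $E/N=Y$. The coefficient vectors $u^{i}$ of $[1,i,i+1]$, for $2\leq i\leq n-1$, form a basis of $E$. On $E$, the terms of $G_Y$ containing $u_1$ sum to zero. Moreover $u^i_iz_i+u^i_{i+1}z_{i+1}$ is a multiple of $z_1$ for every $i$. It follows that this basis is orthogonal, with
$$
G_Y(u^i)=\langle1,i\rangle\langle i,i+1\rangle\langle i+1,1\rangle.
$$
Therefore $Q$ is the restriction of the inverse form $(G_Y|_E)^{-1}$ to $N^\perp=Y^*$. By the sign flip description, $G_Y|_E$ has exactly $k$ positive eigenvalues. Since $Q$ is positive definite and $\dim Y=k$, the form $G_Y|_N$ is negative definite.

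Give $E$ and $N$ the volume elements induced by $\R^n/E=V/Y$ and $\R^n/N=V$. The basis $(u^i)$ has volume $\prod_{i=3}^{n-1}|\langle1,i\rangle|$, so $\det(G_Y|_E)=\pm X_1\cdots X_n$. Jacobi's identity $\det Q=\det(G_Y|_N)/\det(G_Y|_E)$ gives the formula, with the sign fixed by $\Omega>0$. At a nongeneric interior point, $-G_Y|_N$ is semidefinite by continuity and nonsingular by Theorem~\ref{thm:positive}.
\end{proof}

\section{The dual of the $k=m=2$ amplituhedron}\label{sec:dual}
In this section $k=m=2$. The cone $K\subset\bigwedge^2\R^4$ is spanned by vectors $Z_e$ indexed by the sides and diagonals $e=ab$ of the $n$-gon. Let $(Y,Y'):=\det(Y\wedge Y')$, so that the Grassmannian is the quadric $(Y,Y)=0$. The number $(Z_e,Z_f)$ is negative if $e$ and $f$ cross, zero if they share a vertex, and positive otherwise.

Let $d\xi$ be the standard Lebesgue measure on $(\bigwedge^2\R^4)^*$. For $e\neq f$, let $F_{e,f}$ be the face $\{\xi(Z_e)=\xi(Z_f)=0\}$ of $K^*$. Let $\mu_{e,f}$ be the restriction to $F_{e,f}$ of the four-dimensional Lebesgue measure $\delta(\xi(Z_e))\,\delta(\xi(Z_f))\,d\xi$. It vanishes if $\dim F_{e,f}<4$.

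\begin{theorem}\label{thm:dual}
For every positive $Z$, the measure
$$
\mu=\sum_{1\leq a<b<c<d\leq n}\det(Z_a,Z_b,Z_c,Z_d)\;\mu_{ac,\,bd}
$$
is a dual of $A_{n,2,2}(Z)$.
\end{theorem}

\begin{example}
Let $n=5$, with $\det(Z_1,\dots,Z_4)=1$ and $Z_1-Z_2+Z_3-Z_4+Z_5=0$. For $Y=\sum y_eZ_e$, the sums $S$ and $D$ of the $y_e$ over the sides and over the diagonals are well-defined linear functions of $Y$. The dual consists of five tetrahedra with a common vertex $S$. Corollary~\ref{cor:adjoint} and Theorem~\ref{thm:dual} read
$$
\Omega=\frac{S+D}{X_1X_2X_3X_4X_5}=\sum_{i\in\mathbb Z/5}\frac1{S\,X_iX_{i+1}X_{i+2}}.
$$
The two expressions agree because $S(S+D)-\sum_iX_iX_{i+1}=\frac12(Y,Y)$.
\end{example}

Let $\Phi_{e,f}$ be the Laplace transform of $\mu_{e,f}$, which converges on $\inter K$. Triangulating $F_{e,f}$ writes it as a sum of terms $\text{const}/(\xi_1\xi_2\xi_3\xi_4)$, where the $\xi_i$ are distinct extreme rays of $F_{e,f}$. Put
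$$
\Phi_\pm:=\sum_{\{e,f\}\,:\ \pm(Z_e,Z_f)>0}|(Z_e,Z_f)|\;\Phi_{e,f}.
$$
Theorem~\ref{thm:dual} says that $\Omega=\Phi_-$ on $\hGr$. We prove this by comparing poles. The main point is that $K^*$ has many extreme rays besides the $X_i$, and their poles must cancel.

\begin{lemma}\label{lem:wave}
We have $\Phi_+=\Phi_-$ on $\hGr$.
\end{lemma}
\begin{proof}
The cone $K$ is pointed: it is simplicial for $n=4$, and for $n\geq5$ the function $\sum_iX_i$ is positive on every $Z_e$. Each $Z_{ab}$ spans an extreme ray. Indeed, suppose that $Z_{ab}=\sum y_eZ_e$ with $y_e\geq0$. Applying $X_{a-1}+X_a$ shows that $y_e=0$ unless $e$ contains $a$ or joins the two neighbors of $a$. Wedging with $Z_a$ excludes the second possibility, and the same argument applies to $b$.

Hence the facets of $K^*$ are indexed by the $e$, and each face of codimension two equals $F_{e,f}$ for a unique pair. Let $\Phi$ and $\Phi_e$ be the Laplace transforms of $d\xi$ on $K^*$ and of $\delta(\xi(Z_e))\,d\xi$ on its facet. The divergence theorem, on $K^*$ and on that facet, gives
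$$
\Phi(Y)\,Y=\sum_e\Phi_e(Y)\,Z_e,\qquad \Phi_e(Y)\,Y\equiv\sum_{f\neq e}\Phi_{e,f}(Y)\,Z_f\pmod{Z_e}.
$$
Pair the first identity with $Y$ and the second with $Z_e$. Since $(Z_e,Z_e)=0$, we obtain $(Y,Y)\,\Phi=2(\Phi_+-\Phi_-)$.
\end{proof}

\begin{lemma}\label{lem:nopole}
The only possible poles of $\Phi_-$ on $\hGr$ are simple poles along the divisors $X_i=0$.
\end{lemma}
\begin{proof}
A hyperplane section of the quadric is reduced and irreducible, and it determines the hyperplane. So let $\xi$ be an extreme ray of $K^*$ that is not proportional to any $X_i$, and suppose that $\Phi_-$ has a pole on $\hGr$ along $\xi=0$. By Lemma~\ref{lem:wave}, so does $\Phi_+$. The facet $\Gamma=K\cap\xi^\perp$ must then contain a pair $Z_e,Z_f$ with negative pairing and also a pair with positive pairing. Thus $(Y,Y)$ takes both signs on $\Gamma$, and the relative interior of $\Gamma$ contains some $Y\in\hGr$.

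All $X_i(Y)$ are positive. Hence the vectors $z_1,\dots,z_{n+1}=-z_1$ turn monotonically in the plane $V/Y$. The total angle is $s(x)\pi$ for a generic $x\in H_0$, so it is $\pi$ or $3\pi$. In the first case $(Y,Z_e)>0$ for all $e$, which contradicts $Y\in K$ and $(Y,Y)=0$. In the second case $Y$ is in the interior of $A$ by the sign flip description, and $\xi(Y)=0$ contradicts Lemma~\ref{lem:harmonic}.
\end{proof}

The residues are computed by a tiling of a Minkowski sum.

\begin{lemma}\label{lem:minkowski}
Let $\lambda_3,\dots,\lambda_n\in\R^2$ satisfy $\det(\lambda_i,\lambda_j)>0$ for $i<j$. Let $P,P'$ be unbounded convex polygons in the dual plane with edges $E_3,\dots,E_n$ and $E'_3,\dots,E'_n$, where $E_i$ and $E'_i$ have inner normal $\lambda_i$. Then the sets $E_i+E'_j$ with $i<j$ tile $P+P'$, up to measure zero.
\end{lemma}
\begin{proof}
In suitable coordinates, $P$ and $P'$ are the epigraphs of convex piecewise linear functions $g_1,g_2:\R\to\R$, both with slopes $\theta_3<\dots<\theta_n$. For a generic $(x,y)\in P+P'$, the convex function $u\mapsto g_1(u)+g_2(x-u)-y$ takes a negative value and tends to $+\infty$ at both ends. So it has exactly two zeros, one with negative slope and one with positive slope. A zero is the same as an expression of $(x,y)$ as a point of some $E_i+E_j'$, and the slope there is $\theta_i-\theta_j$. Exactly one zero therefore has $i<j$.
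\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We show that $X_1\Phi_-$ and $X_1\Omega$ agree on the divisor $X_1=0$ of $\hGr$. By cyclic symmetry and Lemmas~\ref{lem:triang} and~\ref{lem:nopole}, the difference $\Omega-\Phi_-$ then has no poles. Being homogeneous of degree $-4$, it vanishes.

It suffices to consider a generic point $Y_0=p\wedge y$, where $p=p_1Z_1+p_2Z_2$ with $p_1,p_2>0$, and $y$ is a positive combination of $Z_2,\dots,Z_n$. This point lies in the relative interior of the facet $X_1=0$ of $K$. The images of $Z_2,\dots,Z_n$ in $V/\R p$, with volume form $\det(p\wedge\cdot)$, span the cone over a convex polygon. Let $\Omega_p$ be the canonical function of this polygon. By Lemma~\ref{lem:triang},
$$
Q=[1,2,n]+\sum_{j=3}^{n-1}[2,j,j+1],
$$
and $X_1\cdot[1,2,n]=p^2/(p_1p_2)$ at $Y_0$. Hence
\begin{equation}\label{eq:res}
(X_1\Omega)(Y_0)=\frac{\Omega_p(y)}{p_1p_2}.
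\end{equation}

We turn to $\Phi_-$. The ray $X_1$ lies in $F_{e,f}$ only if both $e$ and $f$ meet $\{1,2\}$. The crossing pairs of this kind are $\{1i,2j\}$ with $3\leq i<j\leq n$. Acting by ${\rm SL}(V)$, assume that $Z_1=e_1$ and $Z_2=e_2$, and write $Z_j=a_je_1+b_je_2+\lambda_j$ with $\lambda_j\in\R e_3+\R e_4$. We use the coordinates
$$
h=\xi(e_1\wedge e_2),\qquad\alpha=\xi(e_1\wedge\cdot\,),\qquad\beta=\xi(e_2\wedge\cdot\,),\qquad\kappa=\xi(e_3\wedge e_4),
$$
where $\alpha,\beta$ are linear forms on $\R e_3+\R e_4$. The inequalities defining $K^*$ are
$$
h\geq0,\qquad\alpha(\lambda_j)+hb_j\geq0,\qquad\beta(\lambda_j)-ha_j\geq0\qquad(3\leq j\leq n),
$$
together with a piecewise linear lower bound $\kappa\geq\kappa_0(h,\alpha,\beta)$. For fixed $h>0$, the displayed inequalities say that $\alpha\in P_1$ and $\beta\in P_2$, for two unbounded polygons $P_1,P_2$. Each has an edge with inner normal $\lambda_j$ for every $j$, because the projections of $Z$ from $Z_1$ and from $Z_2$ are convex polygons.

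Evaluate at $Y=Y_0+t\,e_3\wedge e_4$, where $X_1=t$. Integration over $\kappa$ gives $e^{-t\kappa_0}/t$. Letting $t\to0^+$, we find that the pair $\{1i,2j\}$ contributes to $(X_1\Phi_-)(Y_0)$ the integral of $e^{-\xi(Y_0)}$ over $h>0$, $\alpha\in P_1$, $\beta\in P_2$ against
\begin{equation}\label{eq:cell}
\det(\lambda_i,\lambda_j)\;\delta\big(\alpha(\lambda_i)+hb_i\big)\,\delta\big(\beta(\lambda_j)-ha_j\big)\;d\alpha\,d\beta\,dh.
\end{equation}
Now $\xi(Y_0)=\zeta(y)$, where $\zeta=\xi(p\wedge\cdot\,)\in(V/\R p)^*$ has coordinates $h$ and $\gamma=p_1\alpha+p_2\beta$. The measure $dh\,d\gamma$ is dual to the volume form $\det(p\wedge\cdot)$. Under $(\alpha,\beta)\mapsto\gamma$, the measure \eqref{eq:cell} becomes $dh\,d\gamma/(p_1p_2)$ on the sum of the $i$-th edge of $p_1P_1$ and the $j$-th edge of $p_2P_2$. By Lemma~\ref{lem:minkowski} these sets tile $p_1P_1+p_2P_2$. Since $P_1$ and $P_2$ have the same normal fan, this sum is cut out by the inequalities $\zeta(Z_j)\geq0$, $3\leq j\leq n$. Finally $\zeta(Z_2)=p_1h$. We conclude that
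$$
(X_1\Phi_-)(Y_0)=\frac1{p_1p_2}\int_{\zeta(Z_2),\dots,\zeta(Z_n)\geq0}e^{-\zeta(y)}\,dh\,d\gamma.
$$
By the case $k=1$, the integral is $\Omega_p(y)$. This agrees with \eqref{eq:res}.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:wave}, the disjoint noncrossing pairs give a second dual, so duals are not unique. On $F_{ac,bd}$ the Pfaffian of $\xi$ is a positive multiple of $\xi(Z_{ab})\xi(Z_{cd})+\xi(Z_{ad})\xi(Z_{bc})$. Thus $\mu$ gives measure zero to the dual Grassmannian, which contains the candidates of \cite{ABL,MP}.
\end{remark}

\section{Amplituhedra without a dual}\label{sec:no}
\subsection{Witnesses}
A Laplace transform decreases in every direction of $K$. We show that $\Omega$ does not.

\begin{definition}
Let $\Psi$ be a rational function on $\hGr$. A \emph{witness} for $\Psi$ is a pair of points $Y,Y'\in A$, at which $\Psi$ is regular, such that $Y-Y'\in K$ and $\Psi(Y)>\Psi(Y')$. It is \emph{strict} if $Y,Y'\in A_{>0}$ and $Y-Y'\in\inter K$.
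\end{definition}

Strict witnesses form an open subset of $\hGr\times\hGr$. If $\Omega$ has one, then there is no dual.

\begin{lemma}\label{lem:strict}
If $\Psi$ has a witness, then it has a strict witness.
\end{lemma}
\begin{proof}
Let $M$ be the $n\times n$ tridiagonal matrix with all entries on the three central diagonals equal to one. It acts on $\bigwedge^k\R^n$, as a derivation, by an irreducible nonnegative matrix. So $\bigwedge^ke^{tM}-1$ has positive entries for $t>0$. If $Y$ comes from the matrix $C$, then $Ce^{tM}$ gives a point $Y_t\in A_{>0}$ with $Y_t-Y\in\inter K$. Replace $Y$ by $Y_t$ for small $t$, and then move $Y'$ slightly into $A_{>0}$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $\Psi$ be homogeneous of degree $-d<0$. Let $Y(\eps)=Y_0+\eps Y_1+O(\eps^2)$ lie in $A$ for small $\eps>0$, with $Y_0+Y_1\in\inter K$. If $\Psi$ is regular at these points and $\eps^d|\Psi(Y(\eps))|\to\infty$ as $\eps\to0$, then $\Psi$ has a witness.
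\end{lemma}
\begin{proof}
If $\Psi(Y)<0$ for some $Y\in A$, then $(2Y,Y)$ is a witness. Otherwise $\Psi(Y(\eps)/\eps)\to+\infty$. Choose $Y'\in A$ where $\Psi$ is regular, and rescale it so that $Y_0+Y_1-Y'\in\inter K$. Since $Y_0\in K$, for small $\eps$ we have
\[
Y(\eps)/\eps-Y'=(\eps^{-1}-1)Y_0+(Y_0+Y_1-Y')+O(\eps)\in K.\qedhere
\]
\end{proof}

The induction on $k$ produces powers of one facet equation. Let
$$
X:=\langle n,n+1\rangle\quad\text{if }m=2,\qquad X:=\langle1,2,n-1,n\rangle\quad\text{if }m=4.
$$
Call $(n,k,m)$ \emph{obstructed} if $\Omega/X^r$ has a witness for every integer $r\geq0$. This is required for every positive $Z$ when $m=2$, and for generic positive $Z$ when $m=4$. The following result is proved in Section~\ref{sec:poles}.

\begin{proposition}\label{prop:base}
{\rm(a)} The triple $(n,3,2)$ is obstructed for $n\geq6$. {\rm(b)} The triple $(n,2,4)$ is obstructed for $n\geq7$.
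\end{proposition}

The inductive step is a soft limit in the particle $1$.

\begin{proposition}\label{prop:step}
If $(n-1,k-1,m)$ is obstructed, then so is $(n,k,m)$.
\end{proposition}
\begin{proof}
Let $\eta\geq0$ be small. For $m=2$ put $\hZ_i=Z_i$ and $p=Z_1+Z_2+\tau\eta Z_n$. For $m=4$ put
$$
\hZ_2=Z_2+\eta Z_3,\qquad\hZ_n=Z_n+\eta Z_{n-1},\qquad p=Z_1+\hZ_2+\tau\hZ_n,
$$
and $\hZ_i=Z_i$ for the other $i$. Let $Z^\eta$ consist of the images of $\hZ_2,\dots,\hZ_n$ in $V/\R p$, with volume form $\det(p\wedge\cdot)$. We identify these spaces and volume forms with a fixed one, continuously in $\eta$.

Let $J\subset\{2,\dots,n\}$ have size $k-1$ or $k+m-1$. Expanding $p\wedge\hZ_J$ formally, we get a nonzero combination of the ordered wedge products $Z_I$ with nonnegative coefficients. Hence $Z^\eta$ is positive, and $Y\mapsto p\wedge Y$ sends $A(Z^\eta)$ into $A(Z)$ and $K(Z^\eta)$ into $K(Z)$. Write $\Omega_\eta$ and $X_\eta$ for the functions attached to $Z^\eta$. We claim that for generic $Y$,
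\begin{equation}\label{eq:soft}
X(p\wedge Y)=\eta^{m/2-1}X_\eta(Y),\qquad\Omega(p\wedge Y)=\frac{\Omega_\eta(Y)}{\eta^{m/2}X_\eta(Y)}+O(1)\quad\text{as }\eta\to0.
\end{equation}
The first identity follows by using the vector $p$ to eliminate $z_1$.

For $m=2$, write $Q=[1,2,n]+\sum_{j=3}^{n-1}[2,j,j+1]$. The first term is $p^2/(\eta X_\eta)$, and the others are regular at $\eta=0$. This gives \eqref{eq:soft}.

For $m=4$, we have $B_2=p^{(4)}/(\eta^2X_\eta)$ and $\cL_2=1$. Modulo $p$, the vectors $U_2$ and $W_2$ are multiples of $\hZ_2$ and $\hZ_n$. So the term $j=2$ of \eqref{eq:BCFW} is the main term of \eqref{eq:soft}. For generic $Z$ and $Y$, the only relation among the $z_i$ at $\eta=0$ is $z_1+z_2+\tau z_n=0$. The term $\A(Z_1,\dots,Z_{n-1})$ does not involve $Z_n$, and $B_j$ and $\cR_j$ do not involve $Z_2$ when $j\geq3$, so these are regular. For $j\geq3$, the projective point given by $U_j$ is the intersection of the line through $z_j,z_{j+1}$ with the plane through $z_1,z_2,z_{n-1}$. As $z_{j+1}$ and $z_{n-1}$ vary, it is a generic point. Thus the arguments of $\cL_j$ are generic, and $\cL_j$ is regular too. This proves \eqref{eq:soft}.

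If $Z$ is generic then so is $Z^0$. By hypothesis and Lemma~\ref{lem:strict}, the function $\Omega_0/X_0^{r+1}$ has a generic strict witness $(Y,Y')$. The conditions $Y,Y'\in A_{>0}(Z^\eta)$ and $Y-Y'\in\inter K(Z^\eta)$ continue to hold for small $\eta$, since the linear maps given by $Z^0$ and $\bigwedge^{k-1}Z^0$ are surjective. By \eqref{eq:soft}, the pair $(p\wedge Y,p\wedge Y')$ is a witness for $\Omega/X^r$ when $\eta>0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Duals exist in the two classical cases and, by Theorem~\ref{thm:dual}, for $k=m=2$. In all other cases $n>k+m$, and either $m=2$ and $k\geq3$, or $m=4$ and $k\geq2$. These triples are obstructed by Propositions~\ref{prop:base} and~\ref{prop:step}. Take $r=0$ and apply Lemma~\ref{lem:strict}.
\end{proof}

\subsection{Inclusions}
One can look for a dual in a weaker sense, with a measure that depends on $Y$ in an arbitrary way; compare \cite[Section 7.4.3]{ABL}. Suppose that $\Omega_Z(Y)=\nu_Y(D_Y(Z))$, where $\nu_Y$ is a nonnegative measure on some space, and $D_Y(Z)\subset D_Y(Z')$ whenever $A(Z')\subset A(Z)$. Then $\Omega_Z\leq\Omega_{Z'}$ on the interior of $A(Z')$. In contrast with Corollary~\ref{cor:inclusion}, this fails for $m=4$.

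\begin{theorem}\label{thm:inclusion}
Let $(n,k,m)=(8,2,4)$, let $Z$ be generic and positive, and let $Z'=(Z_1,\dots,Z_7)$. Then $\Omega_Z-\Omega_{Z'}$ is unbounded above on the interior of $A(Z')$.
\end{theorem}
\begin{proof}
Let $Y_0$ be a generic point of the facet $\Delta_{34}=0$ of $A(Z_1,\dots,Z_6)$. We approach it from the interior of $A(Z_1,\dots,Z_6)\subset A(Z')$, so that $\langle1256\rangle\to0^+$. After rescaling the rows of $Z$ by positive numbers, $Y_0$ contains $p=Z_1+Z_2-Z_5-Z_6$.

By \eqref{eq:BCFW}, the difference $\Omega_Z-\Omega_{Z'}$ comes from $\sum_{j=2}^5B_j\cL_j\cR_j$. We look for factors with a pole along the irreducible hypersurface $\langle1256\rangle=0$. Such a factor must involve both $Z_2$ and $Z_6$, which leaves $\cR_2$ and $\cL_5$. The factor $\cR_2$ is invariant under $Z_2\mapsto Z_2+tZ_3$ and the hypersurface is not, so $\cR_2$ has no such pole. The relevant part of $\cL_5$ is
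$$
[1,2,3,4,5]+[1,2,3,5,U_5]+[1,3,4,5,U_5],
$$
and only the middle term involves both $Z_2$ and $Z_6$.

Let $c=\sum c_iZ_i$ be the vector attached to $B_5=[1,5,6,7,8]$. Then $\langle1,2,5,U_5\rangle=c_6\langle1256\rangle$ and $p=Z_1+Z_2+(c_5/c_6-1)Z_5-U_5/c_6$. By \eqref{eq:bracket}, the leading term of $B_5\cdot[1,2,3,5,U_5]$ is
$$
\frac{c^{(4)}p^{(4)}}{c_1c_5c_7c_8\,(c_6-c_5)\,\langle1256\rangle}
=\frac{c^{(4)}p^{(4)}}{\langle5678\rangle\langle1678\rangle\langle1568\rangle\langle1567\rangle\langle1278\rangle\,\langle1256\rangle}.
$$
Here we used $c_6-c_5=\langle1,Z_5+Z_6,7,8\rangle=\langle1278\rangle$ at $Y_0$. Expanding $Y_0=\sum_{a<b\leq6}\Delta_{ab}Z_{ab}$ shows that the first five factors of the denominator are positive at $Y_0$. The vectors $c$ and $p$ are independent, so the numerator is a positive multiple of $Y_0^{(4)}$. Hence $\Omega_Z-\Omega_{Z'}\to+\infty$.
\end{proof}

\begin{remark}
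Theorems~\ref{thm:main} and~\ref{thm:inclusion} do not exclude signed volumes, and they do not contradict the positivity conjecture of \cite{AHT} for $m=4$. Indeed, for $m=2$, $k\geq3$, and $n\geq k+3$, the canonical function is positive although there is no dual.
\end{remark}

\section{Pole estimates}\label{sec:poles}
To prove Proposition~\ref{prop:base}, we find a curve $Y(\eps)$ as in Lemma~\ref{lem:growth} along which $\Omega$ has a pole of order at least $k+m+1$ and $X$ has a zero. The lemma then applies to $\Omega/X^r$, with $d=k+m+r$. In both cases $Y_0+Y_1$ is a positive combination of certain $Z_I$. To see that it lies in $\inter K$, we check that any $\xi\in K^*$ vanishing on these $Z_I$ is zero. We regard $\xi$ as an alternating form on $V$.

\begin{proof}[Proof of Proposition~\ref{prop:base}(a)]
Here $V=\R^5$ and $Z_0=Z_n$. Put
$$
Y(\eps)=p_1\wedge p_3\wedge p_5,\qquad p_a=Z_a+\eps(Z_{a-1}+Z_{a+1}).
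$$
The expansion in the $Z_I$ has nonnegative coefficients, so $Y(\eps)\in A$.

Suppose that $\xi\in K^*$ vanishes on $Y_0+Y_1$. The linear form $\xi(\cdot,Z_3,Z_5)$ vanishes on the basis $Z_0,Z_1,Z_2,Z_3,Z_5$, so it is zero. Similarly $\xi(Z_1,\cdot,Z_5)=\xi(Z_1,Z_3,\cdot)=0$. Hence, for $a\in\{1,3,5\}$, the form $\xi(Z_a,\cdot,\cdot)$ descends to the plane $V/Y_0$. The linear relation among $Z_1,\dots,Z_6$ has alternating signs, so $z_2,z_4,z_6$ satisfy a relation with positive coefficients. Let $i,j,l$ be the indices $2,4,6$ in cyclic order starting after $a$. The numbers $\xi(Z_a,Z_i,Z_j)$ and $\xi(Z_a,Z_i,Z_l)$ are nonnegative, and a positive combination of them is zero. Thus $\xi(Z_a,\cdot,\cdot)=0$. So $\xi$ is a $3$-form on a plane, and $\xi=0$.

By Lemma~\ref{lem:triang}, we may cut off the ears at $1,3,5$ and write
$$
Q=\sum_{a=1,3,5}[a-1,a,a+1]+Q'=\sum_{a=1,3,5}\frac{p_a^2}{\eps^2\langle a+1,a-1\rangle}+Q',
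$$
where $Q'$ comes from a triangulation of the polygon with vertices $2,4,6,7,\dots,n$. At $Y_0$ we have $\langle ij\rangle\neq0$ for all distinct vertices $i,j$ of that polygon. So $Q'$ is bounded, and $\eps^6\Omega(Y(\eps))$ has a nonzero limit. Finally $X=\eps\langle2,n\rangle$.
\end{proof}

For $m=4$ we use a generic direction. The \emph{pole order} of a rational function $f/g$ at a point is the multiplicity of $g$ minus the multiplicity of $f$. It is the order of the pole along any smooth curve through the point with generic tangent.

\begin{lemma}\label{lem:seven}
Let $k=2$, $m=4$, and $n\geq7$. For generic $Z$, the function $\Omega$ has pole order at least $7$ at $Y_0=(Z_2+Z_4)\wedge Z_n$.
\end{lemma}
\begin{proof}
Regard $\Omega$ as a function of the pair $(Z,Y)$. We need its pole order along the locus $z_2+z_4=z_n=0$, to which the slices with $Z$ fixed are transverse. By ${\rm SL}(V)$-invariance we may instead fix $Y$ and vary $Z$. So choose a splitting $V=Y\oplus V/Y$, put
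$$
z_4=-z_2+\eps u,\qquad z_n=\eps v,
$$
and let $u$, $v$, and all other coordinates of $Z$ be generic.

For $2\leq j\leq n-3$ we have $B_j=\eps^{-4}\rho_jZ_n^{(4)}+O(\eps^{-3})$, where
$$
\rho_j=\frac{\langle1,j,j+1,n-1\rangle^3}{\langle j,j+1,n-1,v\rangle\langle j+1,n-1,v,1\rangle\langle n-1,v,1,j\rangle\langle v,1,j,j+1\rangle}\bigg|_{\eps=0}.
$$
The coefficients $c_1/\eps$, $c_j/\eps$, $c_{j+1}/\eps$ of $B_j$ are independent linear functions of $v$. We rescale $U_j$ and $W_j$ by $1/\eps$. Since $k=2$, we only need the terms of $\cL_j$ and $\cR_j$ consisting of a single $R$-invariant. By \eqref{eq:BCFW}, those terms of $\A(a_1,\dots,a_q)$ are
$$
[a_1,a_i,a_{i+1},a_l,a_{l+1}],\qquad2\leq i,\quad i+2\leq l<q.
$$
We examine their arguments in $V/Y$ at $\eps=0$.
\begin{itemize}
\item For $j\geq3$, the arguments of $\cR_j$ are generic, so there is no pole.
\item The arguments of $\cR_2$ are generic except that $U_2,z_3,z_4$ are dependent. In each $R$-invariant at most two denominators vanish, each to first order. The pole has order at most $2$.
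\item For $j\leq3$ we have $\cL_j=1$.
\item For $j\geq4$, the arguments of $\cL_j$ are generic except that $z_4=-z_2$. The only singular term is $[1,2,3,4,5]$, or $[1,2,3,4,U_4]$ when $j=4$.
\end{itemize}
In $[1,2,3,4,5]$, the coefficients $c_1,c_3,c_5$ vanish to first order, while $c_2$ and $c_4$ have a common nonzero limit. Its leading term is therefore $\eps^{-3}\rho\,(Z_2+Z_4)^{(4)}$, where $\rho\neq0$ does not depend on $v$. Replacing $Z_5$ by $Z_5+tZ_4$ only replaces $c_4$ by $c_4-tc_5$, so $[1,2,3,4,U_4]$ has the same leading term.

The sum over $j$ in \eqref{eq:BCFW} thus contributes
$$
\eps^{-7}\,\rho\,\Big(\sum_{j=4}^{n-3}\rho_j\Big)(Z_2+Z_4)^{(4)}Z_n^{(4)}+O(\eps^{-6})
$$
to $\Omega\,Y^{(4)}$. The inner sum is nonzero, because $\rho_4$ is its only term with a pole along $\langle v,1,4,5\rangle=0$. It is homogeneous of degree $-4$ in $v$, and $\A(Z_1,\dots,Z_{n-1})$ does not depend on $v$. So the coefficient of $\eps^{-7}$ in $\Omega$ is nonzero.
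\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}(b)]
Here $V=\R^6$. For generic positive numbers $a_i,b_i$, put $Y(\eps)=p\wedge q$, where
\begin{align*}
p&=Z_2+Z_4+\eps(a_1Z_1+a_3Z_3+a_4Z_4+a_5Z_5),\\
q&=Z_n+\eps(-b_1Z_1+b_4Z_4+b_5Z_5+b_6Z_{n-1}).
\end{align*}
For small $\eps>0$, the nonzero columns of the $2\times n$ coefficient matrix have weakly increasing arguments in $(-\pi/2,\pi/2]$. So $Y(\eps)\in A$. Both $z_1,z_3,z_4,z_5$ and $z_1,z_4,z_5,z_{n-1}$ are bases of $V/Y_0$, so the tangent direction is generic. By Lemma~\ref{lem:seven}, $\Omega$ has a pole of order at least $7$ along the curve. Also $X$ vanishes at $Y_0$, since $Z_n\in Y_0$.

Suppose that $\xi\in K^*$ vanishes on $Y_0+Y_1$. The form $\xi(\cdot,Z_n)$ vanishes on the basis $Z_1,\dots,Z_5,Z_n$. The forms $\xi(Z_2,\cdot)$ and $\xi(Z_4,\cdot)$ vanish on the basis $Z_1,Z_2,Z_4,Z_5,Z_{n-1},Z_n$. So $\xi$ descends to the quotient of $V$ by $Z_2,Z_4,Z_n$. In this quotient $Z_1,Z_3,Z_5$ form a basis, and the alternating relation among $Z_1,\dots,Z_6,Z_n$ gives $Z_6=u_1Z_1+u_3Z_3+u_5Z_5$ with $u_i>0$. Write $\xi_{ij}=\xi(Z_i,Z_j)$, which is nonnegative for $i<j$. The identities
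$$
0=\xi_{66}=u_1\xi_{16}+u_3\xi_{36}+u_5\xi_{56},\qquad\xi_{16}=u_3\xi_{13}+u_5\xi_{15},\qquad\xi_{36}=-u_1\xi_{13}+u_5\xi_{35}
$$
show in turn that $\xi_{16}=\xi_{36}=0$, that $\xi_{13}=\xi_{15}=0$, and that $\xi_{35}=0$. Hence $\xi=0$.
\end{proof}

\begin{thebibliography}{ABCCT}
\bibitem[ABL]{ABL} N. Arkani-Hamed, Y. Bai, and T. Lam. Positive geometries and canonical forms. JHEP 11 (2017), 039.
\bibitem[ABCCT]{ABCCT} N. Arkani-Hamed, J. Bourjaily, F. Cachazo, S. Caron-Huot, and J. Trnka. The all-loop integrand for scattering amplitudes in planar $\mathcal N=4$ SYM. JHEP 01 (2011), 041.
\bibitem[AHT]{AHT} N. Arkani-Hamed, A. Hodges, and J. Trnka. Positive amplitudes in the amplituhedron. JHEP 08 (2015), 030.
\bibitem[ATT]{ATT} N. Arkani-Hamed, H. Thomas, and J. Trnka. Unwinding the amplituhedron in binary. JHEP 01 (2018), 016.
\bibitem[AT]{AT} N. Arkani-Hamed and J. Trnka. The amplituhedron. JHEP 10 (2014), 030.
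\bibitem[BaiH]{BaiHe} Y. Bai and S. He. The amplituhedron from momentum twistor diagrams. JHEP 02 (2015), 065.
\bibitem[BaoH]{BH} H. Bao and X. He. The $m=2$ amplituhedron. arXiv:1909.06015.
\bibitem[BKP]{BKP} C. Br\"user, M. Kummer, and D. Pavlov. Adjoints of polytopes: determinantal representations and smoothness. Preprint, 2025.
\bibitem[ELT]{ELT} C. Even-Zohar, T. Lakrec, and R. J. Tessler. The amplituhedron BCFW triangulation. Invent. Math. 239 (2025), 1009--1138.
\bibitem[FLOP]{FLOP} L. Ferro, T. \L ukowski, A. Orta, and M. Parisi. Towards the amplituhedron volume. JHEP 03 (2016), 014.
\bibitem[Gal]{Gal} P. Galashin. Amplituhedra and origami, I: tree level. arXiv:2410.09574.
\bibitem[HR]{HR} J. Henn and P. Raman. Positivity properties of scattering amplitudes. arXiv:2407.05755.
\bibitem[HLTZ]{HLTZ} E. Herrmann, C. Langer, J. Trnka, and M. Zheng. Positive geometry, local triangulations, and the dual of the amplituhedron. arXiv:2009.05607.
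\bibitem[Hod]{Hod} A. Hodges. Eliminating spurious poles from gauge-theoretic amplitudes. JHEP 05 (2013), 135.
\bibitem[Kar]{Kar} S. N. Karp. Sign variation, the Grassmannian, and total positivity. J. Combin. Theory Ser. A 145 (2017), 308--339.
\bibitem[KPS]{KPS} J. Koefler, D. Pavlov, and R. Sinn. The $m=2$ amplituhedron is a positive geometry. arXiv:2610.27903.
\bibitem[Lam]{Lam} T. Lam. On the face stratification of the $m=2$ amplituhedron. arXiv preprint, March 2024.
\bibitem[MM]{MM} Y. Martinez-Maure. Indice d'un h\'erisson: \'etude et applications. Publ. Mat. 44 (2000), 237--255.
\bibitem[MP]{MP} E. Mazzucchelli and E. Pratt. Exterior cyclic polytopes and convexity of amplituhedra. arXiv:2507.17620.
\bibitem[MR]{MR} E. Mazzucchelli and P. Raman. Canonical forms as dual volumes. arXiv:2509.02239.
\bibitem[PSBW]{PSBW} M. Parisi, M. Sherman-Bennett, and L. Williams. The $m=2$ amplituhedron and the hypersimplex: signs, clusters, tilings, Eulerian numbers. Comm. Amer. Math. Soc. 3 (2023), 329--399.
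\bibitem[RST]{RST} K. Ranestad, R. Sinn, and S. Telen. Adjoints and canonical forms of tree amplituhedra. arXiv:2402.06527.
\end{thebibliography}

\end{document}
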